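\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\srank}{srank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Poly}{Poly}

\title{The Slice Rank of a System of Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the slice rank in characteristic $p$ of the tensor that counts an arbitrary system of linear forms over $\F_p^n$. The answer depends on a single invariant of the underlying matroid, its \emph{strength}, and it shows that the Croot--Lev--Pach degree count is sharp for every system. We also classify the translation-invariant systems for which some choice of field and coefficients makes the slice rank exponentially small: they are exactly the systems that do not contain two disjoint bases. The main tool is a \emph{symmetrization} result for slice rank decompositions. It holds in every characteristic, and its loss does not depend on the size of the symmetry group.
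\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic aim of higher-order Fourier analysis is to count linear patterns in subsets of $\F_p^n$. Its main tool, the inverse theorem for the Gowers norms, is now known with good bounds in many cases. Tidor \cite{Tid22} made the $U^4$-inverse theorem quantitative in low characteristic, Green and Peluse \cite{GP26} obtained polynomial bounds for it, and Mili\'cevi\'c \cite{Mil26} obtained quasipolynomial bounds for all orders in high characteristic.

The exponential bound for sets with no three-term progression comes from elsewhere. It was proved by the polynomial method of Croot, Lev, and Pach \cite{CLP17} and Ellenberg and Gijswijt \cite{EG17}, which Tao \cite{Tao16} recast in terms of slice rank. The same argument applies to any translation-invariant system of $m$ equations in more than $2m$ variables (see \cite{Sau23}). How much further it goes is a well-known question. Peluse's survey \cite{Pel23} singles out the case of four-term progressions.

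Limits of the method are known for particular patterns. For a single equation the exponent it gives is sharp for the multicolored problem, by work of Kleinberg, Sawin, and Speyer \cite{KSS18}, Norin \cite{Nor19}, Pebody \cite{Peb18}, and Lov\'asz and Sauermann \cite{LS19}. Sawin and Tao \cite{ST16} showed that slice rank gives no saving for progressions of length at least eight. Christandl, Fawzi, Ta, and Zuiddam \cite{CFTZ22} found a barrier for corners.

In this paper we treat all systems of linear forms over $\F_p$ at once. We should say plainly what this does not achieve. Our results concern the reach of a method. They do not decide whether sets avoiding four-term progressions are exponentially small, and they do not improve any inverse theorem.

\subsection{Statement of main results}

Throughout, $p$ is a prime, $V=\F_p^n$ with $n\geq1$, and $\K$ is a field. A \textbf{system} is a tuple $L=(L_1,\ldots,L_k)$, with $k\geq2$, of nonzero linear forms on $\F_p^r$ that span the dual space. Each form extends coordinatewise to a map $L_i\colon V^r\to V$. We write
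\[Z_L=\{(L_1(x),\ldots,L_k(x)):x\in V^r\}\subseteq V^k.\]
This is the solution set of $k-r$ independent linear equations. The system is \textbf{translation-invariant} if $Z_L$ contains the constant tuples.

\begin{defn}
For $S\subseteq[k]$ put $\rho(S)=r-\rank\{L_i:i\notin S\}$. The \textbf{strength} of $L$ is
\[\sigma(L)=\min\left\{\frac{|S|}{\rho(S)}:S\subseteq[k],\ \rho(S)>0\right\}.\]
\end{defn}

We always have $1\leq\sigma(L)\leq k/r$. By a theorem of Edmonds, recalled in Section~\ref{sec:prelim}, $\sigma(L)\geq2$ if and only if there are two disjoint sets of indices whose forms are bases. Here are three examples.
\begin{itemize}
\item A single equation in $k$ variables with nonzero coefficients has strength $k/(k-1)$.
\item The $k$-term progression, for $k\leq p$, has strength $k/2$.
\item The $2^d$ forms that define the $U^d$-norm have strength $2^d/(d+1)$. Indeed every basis meets $S$ in at least $\rho(S)$ elements, and averaging one basis over the symmetries of the cube gives $|S|r/k\geq\rho(S)$.
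\end{itemize}

For real $t$ define
\[D_n(t)=\#\{a\in\{0,\ldots,p-1\}^n:a_1+\cdots+a_n\geq t\},\]
and for $\sigma\geq1$ define
\[\Gamma_p(\sigma)=\inf_{0<u\leq1}\frac{1+u+\cdots+u^{p-1}}{u^{(p-1)(1-1/\sigma)}}.\]
Note that $\Gamma_p(\sigma)<p$ precisely when $\sigma<2$, and that $\Gamma_p(3/2)$ is the Ellenberg--Gijswijt constant.

\begin{thm}
\label{thm:formula}
Let $L$ be a system of strength $\sigma$ and let $\K$ have characteristic $p$. The slice rank of the indicator function $1_{Z_L}\colon V^k\to\K$ satisfies
\[\frac1k\,D_n\bigl((p-1)\lceil n/\sigma\rceil\bigr)\leq\srank(1_{Z_L})\leq k\,D_n\bigl((p-1)n/\sigma\bigr).\]
The two bounds differ by a factor $O_{p,L}(1)$. In particular, $\srank(1_{Z_L})=(\Gamma_p(\sigma)+o(1))^n$ if $\sigma<2$, and $\srank(1_{Z_L})\geq p^{n-1}/(2k)$ if $\sigma\geq2$.
\end{thm}

The upper bound is the usual degree count. The content of the theorem is that no other decomposition does better.

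The slice rank method does not have to use the indicator function. For a translation-invariant system $L$, let $s_n(L)$ be the least slice rank, over all fields $\K$, of a function $V^k\to\K$ that vanishes outside $Z_L$ and is nonzero at every constant tuple. If $A\subseteq V$ contains no non-constant element of $Z_L$, then such a function is diagonal on $A^k$, so $|A|\leq s_n(L)$ by Tao's lemma \cite{Tao16}. Thus $s_n(L)$ is the best bound available by this route.

\begin{thm}
\label{thm:dichotomy}
Let $L$ be a translation-invariant system of strength $\sigma$.
\begin{enumerate}
\item If $\sigma<2$, then $s_n(L)\leq k\,\Gamma_p(\sigma)^n$.
\item If $\sigma\geq2$, then $s_n(L)\geq p^n/\bigl(2k(rn\log_2p+1)\bigr)$.
\end{enumerate}
Hence $s_n(L)$ is exponentially smaller than $p^n$ if and only if $L$ does not contain two disjoint bases.
\end{thm}

\subsection{Proof strategy}

A slice rank decomposition of a $k$-linear form $T$ amounts to a choice of subspaces $U_1,\ldots,U_k$ of small codimension such that $T$ vanishes on $U_1\times\cdots\times U_k$. In our case each $U_i$ is a space of functions on $V$. The polynomial method takes it to be the space of polynomials up to some degree.

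\medskip
\noindent\textbf{Symmetrization:} The form attached to $L$ is invariant under a group that acts on each argument through the full affine group of $V$. We show that the $U_i$ may be taken to be invariant too, at the cost of a factor $k$.

\medskip
\noindent\textbf{Invariant subspaces:} In characteristic $p$, the only affine-invariant spaces of functions on $V$ are the spaces of polynomials of bounded degree. So after symmetrization every decomposition is a degree count.

\medskip
\noindent\textbf{Base packing:} It remains to find polynomials of low degree on which the form is nonzero. We use indicator functions of coordinate subspaces, chosen by packing $n$ bases into the system as evenly as possible.

\medskip
Theorem~\ref{thm:dichotomy}(2) needs a different argument, since arbitrary coefficients destroy the symmetry. Two disjoint bases let us view the tensor as a nondegenerate bilinear form on the functions on its support. This gives a good lower bound when the support is a nearly regular hypergraph, and we reach that case by deleting vertices of high degree.

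\subsection{Low characteristic}

The symmetry group has order divisible by $p$, so we cannot symmetrize by averaging. The same obstacle appears in \cite{Tid22}, where the group is $\mathfrak S_3$ and one passes to a common subspace for all six permutations. Our group has $p^{\Theta(n^2)}$ elements, so a loss that grows with its order would be fatal.

We therefore replace subspaces by weighted flags and choose the optimal one by strict convexity. Being unique, it is invariant. This is Kempf's idea from invariant theory \cite{Kem78}. The link between instability and slice rank is due to Blasiak et al.\ \cite{BCC17}, and the weights we use are essentially those in Derksen's $G$-stable rank \cite{Der22}. Our forms are exactly invariant and only the decomposition has to be made symmetric. The problem of correcting an \emph{approximately} symmetric form, which can be impossible \cite{Mil21}, does not arise.

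\medskip
\noindent\textbf{Structure of paper.} Section~\ref{sec:prelim} collects background. Section~\ref{sec:invariant} describes the invariant subspaces and Section~\ref{sec:sym} proves the symmetrization result. Section~\ref{sec:coeff} treats arbitrary coefficients. The main theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}
\label{sec:prelim}

Let $X_1,\ldots,X_k$ be finite sets. We identify a function $T\colon X_1\times\cdots\times X_k\to\K$ with the multilinear form
\[T(f_1,\ldots,f_k)=\sum_zT(z)f_1(z_1)\cdots f_k(z_k),\qquad f_i\in\K^{X_i}.\]

\begin{defn}
The \textbf{slice rank} $\srank(T)$ of a multilinear form $T\colon E_1\times\cdots\times E_k\to\K$ on finite-dimensional spaces is the least value of $\sum_i\codim U_i$ over subspaces $U_i\leq E_i$ such that $T$ vanishes on $U_1\times\cdots\times U_k$.
\end{defn}

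This agrees with Tao's definition by sums of slices \cite{ST16}. Slice rank does not increase when the arguments are composed with linear maps. In particular it does not increase when the sets $X_i$ are replaced by subsets. Since the forms of a system span, the map $x\mapsto(L_i(x))_i$ is injective, and so
\begin{equation}
\label{eq:form}
1_{Z_L}(f_1,\ldots,f_k)=\sum_{x\in V^r}f_1(L_1(x))\cdots f_k(L_k(x)).
\end{equation}

If $\K$ has characteristic $p$, every function $V\to\K$ is given by a unique polynomial in $t_1,\ldots,t_n$ with all exponents at most $p-1$. We write $\Poly_{\leqslant e}$ for the space of functions of total degree at most $e$, with $\Poly_{\leqslant-1}=0$. The functions of degree less than $t$ form a space of codimension $D_n(t)$. A polynomial of degree less than $(p-1)m$ sums to zero over $\F_p^m$.

\begin{thm}[Edmonds \cite{Edm65}]
\label{thm:edmonds}
A matroid of rank $r$ on a ground set $E$ has $n$ disjoint bases if and only if $|E\setminus X|\geq n(r-\rank X)$ for every $X\subseteq E$.
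\end{thm}

The case $n=2$ is the description of the condition $\sigma(L)\geq2$ given above. We also need the following consequence.

\begin{cor}
\label{cor:packing}
Let $L$ have strength $\sigma$. There are sets $B_1,\ldots,B_n\subseteq[k]$, each indexing a basis among the forms, such that each $i\in[k]$ lies in at most $\lceil n/\sigma\rceil$ of them.
\end{cor}

\begin{proof}
Let $E$ consist of $c=\lceil n/\sigma\rceil$ copies of each $L_i$. Given $X\subseteq E$, let $S$ be the set of indices with no copy in $X$. Then
\[|E\setminus X|\geq c|S|\geq c\sigma\rho(S)\geq n(r-\rank X).\]
So $E$ has $n$ disjoint bases. No basis contains two copies of the same form, and the claim follows.
\end{proof}

\begin{lemma}
\label{lem:count}
Fix $\sigma\geq1$. Put $D^+=D_n((p-1)n/\sigma)$ and $D^-=D_n((p-1)\lceil n/\sigma\rceil)$.
\begin{enumerate}
\item We have $D^+=O_{p,\sigma}(D^-)$.
\item If $\sigma<2$, then $D^+\leq\Gamma_p(\sigma)^n$ and $D^+=(\Gamma_p(\sigma)+o(1))^n$.
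\item If $\sigma\geq2$, then $D^-\geq p^{n-1}/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma=1$ then $D^+=D^-=\Gamma_p(1)=1$, so assume $\sigma>1$. Let $\ell_v$ be the number of tuples in $\{0,\ldots,p-1\}^n$ with sum $v$. Replacing each $a_j$ by $p-1-a_j$ shows that $D^+=\sum_{v\leq w}\ell_v$, where $w=(p-1)(1-1/\sigma)n$. The sum for $D^-$ omits at most the last $p-1$ terms.

A tuple with sum $v\geq 1$ has at least $v/(p-1)$ nonzero entries. Counting the ways to lower one entry gives $v\ell_v\leq(p-1)n\ell_{v-1}$. For large $n$ the omitted terms have $v\gg_\sigma n$, so each is at most a constant times its predecessor. This proves (1), the small values of $n$ being trivial.

For (2), we have $D^+\leq u^{-w}(1+u+\cdots+u^{p-1})^n$ for $0<u\leq1$, and the matching lower bound is Cram\'er's theorem.

For (3), note that $\lceil n/\sigma\rceil\leq(n+1)/2$. So $D^-$ counts every tuple with $a_n=p-1$ and $a_1+\cdots+a_{n-1}\geq(p-1)(n-1)/2$. By symmetry there are at least $p^{n-1}/2$ of these.
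\end{proof}

\section{Affine-invariant spaces of functions}
\label{sec:invariant}

The following fact is classical in coding theory (see \cite{Del70}). We include a proof, since we want it over every field of characteristic $p$.

\begin{prop}
\label{prop:invariant}
Let $\K$ have characteristic $p$, and let $U\leq\K^V$ be a subspace that is invariant under $\AGL(V)$. Then $U=\Poly_{\leqslant e}$ for some integer $e\geq-1$.
\end{prop}

\begin{proof}
We induct on the largest degree $e$ of an element of $U$. The cases $e=-1$ and $e=0$ are clear, so let $e\geq1$.

Identify $\Poly_{\leqslant e}/\Poly_{\leqslant e-1}$ with the degree $e$ part $R_e$ of $\K[t_1,\ldots,t_n]/(t_1^p,\ldots,t_n^p)$. This respects the action of $\GL(V)$, because the relation $t_j^p=t_j$ lowers the degree. Let $M\neq0$ be the image of $U$ in $R_e$. We claim that $M=R_e$.

For $i\neq j$ and $c\in\F_p$, the substitution $t_i\mapsto t_i+ct_j$ sends $F\in M$ to
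\[\sum_{l=0}^{p-1}\frac{c^l}{l!}\,t_j^l\frac{\partial^lF}{\partial t_i^l}\in M.\]
Interpolating over the $p$ values of $c$ shows that $M$ is closed under the operator $E_{ji}=t_j\,\partial/\partial t_i$. This operator kills the monomial $t^a$ unless $a_i>0$ and $a_j<p-1$. In that case it moves one unit of exponent from $t_i$ to $t_j$ and multiplies by $a_i\neq0$. Distinct monomials that are not killed have distinct images.

Start from any nonzero element of $M$ and apply operators $E_{ji}$ with $j<i$ for as long as the result is nonzero. Each step lowers $\sum_iia_i$, so we reach a nonzero $F\in M$ that is killed by all of them. Every monomial of $F$ then has $a_j=p-1$ whenever $a_i>0$ for some $i>j$. There is only one such monomial of degree $e$, so $M$ contains a monomial. Any two monomials of degree $e$ are connected by moves of the kind just described. Hence $M=R_e$.

Now choose $f\in U$ whose image in $R_e$ is a monomial involving some variable $t_j$. The additive derivative of $f$ in the $j$th coordinate direction lies in $U$ and has degree exactly $e-1$. By induction, applied to $U\cap\Poly_{\leqslant e-1}$, we have $U\supseteq\Poly_{\leqslant e-1}$. Together with $M=R_e$ this gives $U=\Poly_{\leqslant e}$.
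\end{proof}

\section{Symmetrization of slice rank decompositions}
\label{sec:sym}

In this section $\K$ is an arbitrary field.

\begin{defn}
A \textbf{weight} on a finite-dimensional $\K$-vector space $E$ is a function $\nu\colon E\to[0,\infty)$ such that $\{v:\nu(v)\leq t\}$ is a subspace for every $t\geq0$. A basis $(e_j)$ is \textbf{adapted} to $\nu$ if each of these subspaces is spanned by basis vectors.
\end{defn}

For an adapted basis and a nonzero vector $\sum_jc_je_j$ we have
\[\nu\Bigl(\sum_jc_je_j\Bigr)=\max\{\nu(e_j):c_j\neq0\}.\]
Conversely, any assignment of nonnegative numbers to a basis defines a weight by this formula. The multiset of values $\nu(e_j)$ does not depend on the adapted basis, so we may put
\[\|\nu\|_1=\sum_j\nu(e_j),\qquad\|\nu\|_2^2=\sum_j\nu(e_j)^2.\]
Any two flags in $E$ are spanned by a common basis. Therefore any two weights on $E$ have a common adapted basis.

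\begin{prop}
\label{prop:sym}
Let a group $G$ act linearly on finite-dimensional spaces $E_1,\ldots,E_k$, and let $T\colon E_1\times\cdots\times E_k\to\K$ be a $G$-invariant multilinear form. Then there are $G$-invariant subspaces $U_i\leq E_i$ such that $T$ vanishes on $U_1\times\cdots\times U_k$ and
\[\sum_{i=1}^k\codim U_i\leq k\srank(T).\]
\end{prop}

\begin{proof}
Write $R=\srank(T)$. Call a tuple of weights $\nu_i$ on $E_i$ \emph{feasible} if $\sum_i\|\nu_i\|_1\leq R$ and
\begin{equation}
\label{eq:feasible}
T(v_1,\ldots,v_k)\neq0\quad\Longrightarrow\quad\nu_1(v_1)+\cdots+\nu_k(v_k)\geq1.
\end{equation}
A feasible tuple exists: take subspaces that realize the slice rank, and let $\nu_i$ be $0$ on the $i$th subspace and $1$ off it.

It suffices to check \eqref{eq:feasible} on vectors from adapted bases. Indeed, if $T(v_1,\ldots,v_k)\neq0$, then $T$ is nonzero on some tuple of basis vectors occurring in the $v_i$, and the weights of these are at most those of the $v_i$. So for a fixed choice of bases, the feasible tuples adapted to those bases form a compact convex polytope, possibly empty. Its coordinates are the weights of the basis vectors. The polytope depends only on which coefficients of $T$ are nonzero in those bases, so only finitely many polytopes occur. Hence
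\[Q(\nu)=\sum_{i=1}^k\|\nu_i\|_2^2\]
attains a minimum over all feasible tuples.

The minimizer is unique. Given two minimizers, choose in each $E_i$ a basis adapted to both. They then lie in the same polytope, on which $Q$ is strictly convex, so they coincide.

The group $G$ permutes the feasible tuples and preserves $Q$. It therefore fixes the minimizer $\nu$. Put
\[U_i=\{v\in E_i:\nu_i(v)<1/k\}.\]
This is a $G$-invariant subspace, and $T$ vanishes on $U_1\times\cdots\times U_k$ by \eqref{eq:feasible}. The codimension of $U_i$ is the number of vectors of weight at least $1/k$ in an adapted basis. This is at most $k\|\nu_i\|_1$, and summing over $i$ completes the proof.
\end{proof}

Propositions~\ref{prop:invariant} and~\ref{prop:sym} together show that a degree count is optimal for every affine-invariant tensor.

\begin{cor}
\label{cor:degree}
Let $\K$ have characteristic $p$. Suppose that $T\colon V^k\to\K$ is invariant under a group that acts on each of the $k$ copies of $V$ by affine maps, with image all of $\AGL(V)$. Then there are integers $e_1,\ldots,e_k\geq-1$ such that $T$ vanishes on $\Poly_{\leqslant e_1}\times\cdots\times\Poly_{\leqslant e_k}$ and
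\[\sum_{i=1}^kD_n(e_i+1)\leq k\srank(T).\]
\end{cor}

\section{Arbitrary coefficients}
\label{sec:coeff}

The results of this section use no group structure, and $\K$ is again arbitrary. We regard a set $Z\subseteq X_1\times\cdots\times X_k$ as a $k$-partite hypergraph. The \textbf{degree} of a vertex $x\in X_i$ is the number of $z\in Z$ with $z_i=x$. A \textbf{matching} is a subset of $Z$ any two of whose elements differ in every coordinate.

\begin{defn}
The set $Z$ is \textbf{doubly determined} if there is a partition $[k]=I\sqcup J$ into nonempty sets such that both projections $z\mapsto z_I$ and $z\mapsto z_J$ are injective on $Z$.
\end{defn}

Every subset of a doubly determined set is doubly determined.

\begin{lemma}
\label{lem:regular}
Suppose that the support $Z$ of $T\colon X_1\times\cdots\times X_k\to\K$ is doubly determined and has maximum degree at most $\Delta$. Then $|Z|\leq\Delta\srank(T)$.
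\end{lemma}

\begin{proof}
Let $U_i\leq\K^{X_i}$ realize the slice rank. By Gaussian elimination there is a set $W_i\subseteq X_i$ of size $\codim U_i$ such that every function on $X_i\setminus W_i$ is the restriction of an element of $U_i$.

Let $\mathcal U_I\leq\K^Z$ be the span of the functions $z\mapsto\prod_{i\in I}f_i(z_i)$ with $f_i\in U_i$, and let
\[Z'=\{z\in Z:z_i\notin W_i\text{ for all }i\in I\}.\]
Given $z\in Z'$, choose $f_i\in U_i$ that agrees with the indicator of $z_i$ outside $W_i$. Since the projection to $I$ is injective, the product of these functions restricts on $Z'$ to the indicator of $z$. Thus
\[\dim\mathcal U_I\geq|Z'|\geq|Z|-\Delta\sum_{i\in I}\codim U_i.\]
The same bound holds with $J$ in place of $I$.

The bilinear form $(F,F')\mapsto\sum_{z\in Z}T(z)F(z)F'(z)$ on $\K^Z$ is nondegenerate, and $\mathcal U_I$ is orthogonal to $\mathcal U_J$. Hence $\dim\mathcal U_I+\dim\mathcal U_J\leq|Z|$, and the lemma follows.
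\end{proof}

The next step removes vertices of high degree. Fox and Lov\'asz \cite{FL17} use a similar device in their proof of the arithmetic triangle removal lemma.

\begin{prop}
\label{prop:matching}
Suppose that the support $Z$ of $T\colon X_1\times\cdots\times X_k\to\K$ is doubly determined and contains a matching of size $m\geq1$. Then
\[\srank(T)\geq\frac{m}{2k(\log_2|Z|+1)}.\]
\end{prop}

\begin{proof}
Put $\ell=\lfloor\log_2|Z|\rfloor+1$ and $Z_0=Z$. Given $Z_t$, delete every vertex whose degree in $Z_t$ exceeds $k\ell|Z_t|/m$, and let $Z_{t+1}$ be the set of edges that remain.

Each round deletes fewer than $m/(k\ell)$ vertices from each $X_i$. So fewer than $m$ vertices are deleted in the first $\ell$ rounds. A vertex lies in at most one edge of the matching, so $Z_\ell$ is nonempty. As $|Z|<2^\ell$, there is some $t<\ell$ with $|Z_{t+1}|\geq|Z_t|/2$.

The set $Z_{t+1}$ is the support of the restriction of $T$ to the surviving vertices. Its maximum degree is at most $2k\ell|Z_{t+1}|/m$. By Lemma~\ref{lem:regular} this restriction has slice rank at least $m/(2k\ell)$, and therefore so does $T$.
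\end{proof}

\section{Proof of main theorems}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We begin with the upper bound. Choose $S$ with $|S|=\sigma\rho(S)>0$. For $i\in S$ let $U_i$ be the space of functions of degree less than $(p-1)n/\sigma$, and for $i\notin S$ let $U_i=\K^V$. Take $f_i\in U_i$ and split the sum in \eqref{eq:form} according to the values $L_i(x)$ for $i\notin S$. Each nonempty part is a sum over an affine space of dimension $\rho(S)n$. On that space the summand is a polynomial of degree less than
\[|S|(p-1)n/\sigma=(p-1)\rho(S)n,\]
so the sum is zero. Hence $\srank(1_{Z_L})\leq|S|\,D_n((p-1)n/\sigma)$.

For the lower bound, let $V^r\rtimes\GL(V)$ act on the $i$th copy of $V$ by
\[(h,g)\cdot v=gv+L_i(h).\]
This action preserves $Z_L$. Since $L_i\neq0$, its image on each copy is all of $\AGL(V)$. Let $e_1,\ldots,e_k$ be the integers given by Corollary~\ref{cor:degree}.

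Put $c=\lceil n/\sigma\rceil$, let $B_1,\ldots,B_n$ be as in Corollary~\ref{cor:packing}, and define
\[f_i(t)=\prod_{j\,:\,i\in B_j}\bigl(1-t_j^{p-1}\bigr)\in\Poly_{\leqslant(p-1)c}.\]
The sum in \eqref{eq:form} factors over the $n$ coordinates of $V$. This gives
\[1_{Z_L}(f_1,\ldots,f_k)=\prod_{j=1}^n\#\{y\in\F_p^r:L_i(y)=0\text{ for all }i\in B_j\}=1,\]
because each $B_j$ indexes a basis. So $e_i+1\leq(p-1)c$ for at least one $i$. For this $i$,
\[k\srank(1_{Z_L})\geq D_n(e_i+1)\geq D_n((p-1)c).\]
The remaining assertions follow from Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
For (1), take the indicator function over $\F_p$ and apply Theorem~\ref{thm:formula} and Lemma~\ref{lem:count}(2).

For (2), Theorem~\ref{thm:edmonds} gives disjoint sets $B,B'\subseteq[k]$ that index bases. An element of $Z_L$ is determined by its coordinates in $B$, and also by its coordinates in $[k]\setminus B\supseteq B'$. So $Z_L$ is doubly determined. Any function admitted in the definition of $s_n(L)$ has its support in $Z_L$, which has size $p^{rn}$. That support contains the $p^n$ constant tuples, and these form a matching. Proposition~\ref{prop:matching} now gives the stated bound.
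\end{proof}

When $\sigma<2$ one might hope to improve the exponent by changing the coefficients. Coefficients of low degree cannot do this.

\begin{cor}
\label{cor:weights}
Let $L$ have strength $\sigma$, let $\K$ have characteristic $p$, and let $w\colon V^r\to\K$ be a nonzero polynomial function of degree at most $d<n$. Let $T_w$ take the value $w(x)$ at $(L_1(x),\ldots,L_k(x))$ and vanish outside $Z_L$. Then
\[\srank(T_w)\geq\frac1k\,D_{n-d}\bigl((p-1)\lceil(n-d)/\sigma\rceil\bigr).\]
In particular, if $\sigma<2$ and $d=o(n)$, then $\srank(T_w)\geq(\Gamma_p(\sigma)-o(1))^n$.
\end{cor}

\begin{proof}
Fix a set $B$ indexing a basis. Use $y_{i,j}=L_i(x)_j$, for $i\in B$ and $j\in[n]$, as coordinates on $V^r$. Write $w$ as a polynomial in these with exponents at most $p-1$, and let $\mu$ be a monomial of $w$ of largest degree. Choose $J\subseteq[n]$ of size $d$ such that $\mu$ involves only variables with $j\in J$. By maximality, $\mu$ is the only monomial of $w$ whose exponents in those variables are the same as the exponents of $\mu$.

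For $i\in B$, let $\phi_i\colon\F_p^J\to\K$ be the function such that summing a polynomial against $\phi_i$ extracts the coefficient of the $y_i$-part of $\mu$. For $i\notin B$ let $\phi_i=1$. Take functions $f_i$ on $\F_p^{[n]\setminus J}$ and sum first over the coordinates in $J$. We find that $T_w(\phi_1\otimes f_1,\ldots,\phi_k\otimes f_k)$ equals the coefficient of $\mu$ in $w$ times the form \eqref{eq:form} in dimension $n-d$. Theorem~\ref{thm:formula} now applies.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

The threshold $\sigma=2$ marks the limit of the method, and not the point at which exponential bounds become false. The system defining the $U^3$-norm has strength $2$, although any two points of $V$ already yield a non-constant solution.

Below the threshold we have found the best exponent only for coefficients of degree $o(n)$. We expect this restriction to be unnecessary.

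\begin{conj}
If $L$ is translation-invariant and $\sigma(L)<2$, then $s_n(L)=(\Gamma_p(\sigma(L))+o(1))^n$.
\end{conj}

Our lower bounds apply to slice rank only. They say nothing about partition rank, or about other invariants such as the one recently used for progressions in $\Z_4^n$ \cite{Z4}. The proof of Proposition~\ref{prop:sym} does not extend to partition rank, since flags on overlapping tensor factors need not admit compatible bases. Some further hypothesis is needed, because a disconnected matroid gives a tensor of partition rank one.

\begin{conj}
If the matroid of $L$ is connected and $\sigma(L)\geq2$, then $1_{Z_L}$ has partition rank $p^{n-o(n)}$ in characteristic $p$.
\end{conj}

\begin{rem}
For four-term progressions, Theorem~\ref{thm:dichotomy} leaves open the possibility that some choice of coefficients has exponentially small partition rank. Such a choice would give an exponential bound for progression-free sets.
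\end{rem}

\end{document}
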